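\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Fluctuations in one dimensional homogenization]{A short proof of the central limit theorem for fluctuations in one dimensional stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Yu Gu: for the heat equation on the line with a random conductivity, the rescaled homogenization error converges in law, pointwise and after spatial averaging, to the solution of an SPDE with additive spatial white noise. Duhamel's formula, written in terms of the flux, produces the limiting equation and a single remainder. An energy identity and a second moment estimate show that the remainder vanishes. No smoothness of the coefficient is needed.
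\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}
\partial_t u_\eps=\frac12\partial_x\Big(\tilde a\big(\frac{x}{\eps},\omega\big)\partial_x u_\eps\Big),
\qquad u_\eps(0,\cdot)=f\in\cC_c^\infty(\R),
\label{eq:main}
\end{equation}
on the real line, where $\tilde a$ is a stationary ergodic random field with values in $[\lambda,1]$, $\lambda>0$. As $\eps\to0$, its solution approaches that of
\begin{equation}
\partial_t u_{\hom}=\frac12\bar a\,\partial_x^2u_{\hom},
\qquad u_{\hom}(0,\cdot)=f,
\qquad \bar a:=\E\{\tilde a^{-1}\}^{-1}.
\label{eq:hom}
\end{equation}

Our subject is the limit law of $\eps^{-1/2}(u_\eps-u_{\hom})$. For the elliptic equation on an interval, the fluctuations can be read off an explicit solution formula \cite{BP,BGMP,GQ}. No such formula is available for \eqref{eq:main}. The limit was found by Gu \cite{Gu}, for smooth coefficients with a finite range of dependence, and it solves a heat equation forced by spatial white noise. We know of no other proof of this result, and there are three reasons to look for one.

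(i) The proof in \cite{Gu} has many ingredients. It represents $u_\eps$ by a diffusion in random environment, and uses two correctors, Gaussian heat kernel bounds, a quenched invariance principle and a quantitative martingale central limit theorem. The passage to the limit follows \cite{IPP} and involves a partition of the probability space and Brownian local time.

(ii) That proof first yields a sum of three Gaussian fields, from which the SPDE is assembled by Malliavin duality. The introduction of \cite{Gu} leaves open whether PDE arguments can lead to the equation.

(iii) The coefficient is assumed to have two bounded derivatives, although the limit does not involve them.

\medskip

The proof given here uses none of the tools in (i) and (ii). Let $p_\eps=\tilde a(x/\eps)\partial_xu_\eps$ be the flux and let $\tilde V=\tilde a^{-1}-\bar a^{-1}$. Then \eqref{eq:main} is the same as
\begin{equation}
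\partial_tu_\eps=\frac12\bar a\,\partial_x^2u_\eps-\frac12\bar a\,\partial_x\Big(\tilde V\big(\frac x\eps\big)p_\eps\Big).
\label{eq:idea}
\end{equation}
Since $\eps^{-1/2}\tilde V(x/\eps)$ converges to a white noise, the whole problem is to replace $p_\eps$, which is correlated with $\tilde V$, by $\bar a\partial_xu_{\hom}$. We never have to examine this correlation. The relation $\partial_xp_\eps=2\partial_tu_\eps$ bounds the flux in $H^1$, and a random function that is bounded in $H^1$ and small in $L^2$ is negligible against $\eps^{-1/2}\tilde V(x/\eps)$, however it depends on $\tilde V$ (Lemma~\ref{l:product}). The same lemma, inserted in the energy identity, shows that the flux error is small in $L^2$.

Several ideas are borrowed. The term $-\bar a\tilde V(x/\eps)p_\eps=(\tilde a(x/\eps)-\bar a)\partial_xu_\eps$ is the homogenization commutator. The principle that it governs the fluctuations was established for elliptic equations by Duerinckx, Gloria and Otto \cite{DGO1,DGO2}; see \cite{GM} for a related heuristic of Armstrong, Gu and Mourrat, and \cite{DGO2,GQ} for its form in one dimension. These works rely on functional inequalities in the probability space, which we neither assume nor use. Splitting an integral equation into a term linear in the noise and a remainder controlled by moment bounds is the method of Figari, Orlandi and Papanicolaou \cite{FOP} and Bal \cite{Bal} for random potentials. The latter paper also treats divergence form operators on an interval, through harmonic coordinates. Finally, the extra regularity of the flux underlies the classical derivation of the harmonic mean \cite[Chapter~1]{JKO}. Our contribution is the observation that, for \eqref{eq:main}, this regularity and the covariance of $\tilde V$ are enough to control the remainder at each point.

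\medskip

Throughout, $\|\cdot\|$ is the norm of $L^2(\R)$, $\hat h(\xi)=\int_\R h(x)e^{-i\xi x}dx$, and $q_t$ is the density of the normal law $N(0,t)$. The symbol $\Rightarrow$ denotes convergence in distribution. The constants implicit in $\les$ depend only on $f$ and on the law of $\tilde a$.

Section~\ref{s:setup} contains the statement. The remainder is estimated in Section~\ref{s:err}, and the proof is completed in Section~\ref{s:wc}. Section~\ref{s:dis} has two complements, and Appendix~\ref{s:app} recalls the standard semigroup bounds.

\section{Setup and main results}
\label{s:setup}

Let $\tilde a:\R\times\Omega\to[\lambda,1]$ be a jointly measurable stationary field on a probability space $(\Omega,\mathcal F,\P)$. We assume that it has range of dependence one: the completed $\sigma$-fields generated by $\tilde a|_A$ and $\tilde a|_B$ are independent whenever $\mathrm{dist}(A,B)\ge1$. Set
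\[
\tilde V(x)=\frac1{\tilde a(x)}-\frac1{\bar a},
\qquad R(x)=\E\{\tilde V(0)\tilde V(x)\}.
\]
The field $\tilde V$ is bounded and centered, and $R$ is bounded and supported in $[-1,1]$. By $u_\eps$ we mean the semigroup solution of \eqref{eq:main} (see Lemma~\ref{l:apriori}), which is the bounded classical solution under the smoothness assumption of \cite{Gu}.

The following is the main theorem of \cite{Gu}, with that assumption removed.

\begin{thm}
\label{t:main}
Let $v_\eps=\eps^{-1/2}(u_\eps-u_{\hom})$, let $\dot\W$ be a white noise on $\R$, and let $v$ be the mild solution of
\begin{equation}
\partial_tv=\frac12\bar a\,\partial_x^2v-\frac12\hat R(0)^{\frac12}\bar a^2\,\partial_x(\partial_xu_{\hom}\dot\W),
\qquad v(0,\cdot)=0.
\label{eq:spde}
\end{equation}
Then, as $\eps\to0$,

(i) $(v_\eps(t_i,x_i))_{i\le n}\Rightarrow(v(t_i,x_i))_{i\le n}$ for all $n\ge1$, $t_i\ge0$ and $x_i\in\R$;

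(ii) $\int_\R v_\eps(t,x)g(x)dx\Rightarrow\int_\R v(t,x)g(x)dx$ for all $t\ge0$ and $g\in\cC_c^\infty(\R)$.
\end{thm}

As in \cite{Gu}, the mild solution is the Wiener integral
\begin{equation}
v(t,x)=\hat R(0)^{\frac12}\int_\R G_{t,x}(y)\W(dy),
\label{eq:mild}
\end{equation}
where
\[
G_{t,x}(y)=-\frac12\bar a^2\int_0^tq'_{\bar a(t-s)}(x-y)\,\partial_yu_{\hom}(s,y)\,ds.
\]
Since $|\partial_yu_{\hom}|\le\|f'\|_{L^\infty}$ and, by scaling,
\begin{equation}
\|q_t'\|_{L^1}\les t^{-\frac12},\qquad \|q_t'\|\les t^{-\frac34},
\label{eq:q}
\end{equation}
the kernel $G_{t,x}$ is bounded in $L^1\cap L^2$ uniformly in $x$, for each $t$.

\subsection{The flux}

Write $a_\eps(x)=\tilde a(x/\eps)$ and $V_\eps(x)=\tilde V(x/\eps)$. The two fluxes and the two errors are
\[
p_\eps=a_\eps\partial_xu_\eps,\qquad
p_{\hom}=\bar a\,\partial_xu_{\hom},\qquad
w_\eps=u_\eps-u_{\hom},\qquad
r_\eps=p_\eps-p_{\hom}.
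\]
Subtracting \eqref{eq:hom} from \eqref{eq:main} gives
\begin{equation}
\partial_tw_\eps=\frac12\partial_xr_\eps,\qquad w_\eps(0,\cdot)=0.
\label{eq:wt}
\end{equation}
The gradient $\partial_xw_\eps=p_\eps/a_\eps-p_{\hom}/\bar a$ can be written in two ways:
\begin{equation}
\partial_xw_\eps=\frac{r_\eps}{\bar a}+V_\eps p_\eps=\frac{r_\eps}{a_\eps}+V_\eps p_{\hom}.
\label{eq:wx}
\end{equation}
We use the first in Duhamel's formula and the second in the energy identity. Lemma~\ref{l:apriori}, applied to $a_\eps$ and to $\bar a$, shows that for every realization $w_\eps$ belongs to $\cC([0,\infty);H^1)\cap\cC^1((0,\infty);L^2)$ and
\begin{equation}
\|p_\eps(t)\|+\|r_\eps(t)\|\les1,\qquad \|\partial_xr_\eps(t)\|\les t^{-\frac12}.
\label{eq:apriori}
\end{equation}

\section{Flux convergence and error decomposition}
\label{s:err}

For $h\in L^1(\R)$ define the oscillatory integral
\[
I_\eps(h)=\frac1{\sqrt\eps}\int_\R V_\eps(y)h(y)\,dy.
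\]
If $h\in L^1\cap L^2$ is deterministic, possibly complex valued, then
\begin{equation}
\E\{|I_\eps(h)|^2\}=\int_\R R(z)\int_\R h(y)\overline{h(y+\eps z)}\,dy\,dz\le\|R\|_{L^1}\|h\|^2.
\label{eq:var}
\end{equation}
This is the only probabilistic input of the present section.

Fix $t>0$ and $x\in\R$. By \eqref{eq:wt} and \eqref{eq:wx}, for $0<s<t$,
\[
\partial_s\big(q_{\bar a(t-s)}\star w_\eps(s)\big)
=\frac12q'_{\bar a(t-s)}\star(r_\eps-\bar a\,\partial_xw_\eps)(s)
=-\frac{\bar a}2q'_{\bar a(t-s)}\star\big(V_\eps p_\eps(s)\big).
\]
The right side is $O((t-s)^{-3/4})$ by \eqref{eq:q} and \eqref{eq:apriori}, and $w_\eps$ is continuous in time with values in $H^1\subseteq\cC_b(\R)$. We may therefore integrate over $(0,t)$. With $k_s(y)=q'_{\bar a(t-s)}(x-y)$, the result is
\[
v_\eps(t,x)=-\frac{\bar a}2\int_0^tI_\eps\big(k_s\,p_\eps(s)\big)ds.
\]
Substituting $p_\eps=p_{\hom}+r_\eps$ gives the error decomposition
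\begin{equation}
v_\eps(t,x)=I_\eps(G_{t,x})+\cE_\eps(t,x),
\qquad
\cE_\eps(t,x)=-\frac{\bar a}2\int_0^tI_\eps\big(k_s\,r_\eps(s)\big)ds.
\label{eq:dec}
\end{equation}

\begin{prop}
\label{p:rem}
For every $t>0$, $\sup_{x\in\R}\E\{|\cE_\eps(t,x)|\}\to0$ as $\eps\to0$.
\end{prop}

This follows from two lemmas. In the first one, $\psi$ may depend on $\tilde a$ in any way.

\begin{lem}
\label{l:product}
If $h\in L^1\cap L^2$ is deterministic and $\psi\in L^2(\Omega;H^1(\R))$, then
\[
\E\{|I_\eps(h\psi)|\}\les\|h\|\;\E\{\|\psi\|^2\}^{\frac14}\;\E\{\|\psi'\|^2\}^{\frac14}.
\]
\end{lem}

\begin{lem}
\label{l:flux}
The function $m_\eps(s)=\E\{\|r_\eps(s)\|^2\}$ satisfies $\int_0^tm_\eps(s)ds\les\sqrt\eps\,t^{3/4}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:product}]
Since $\hat\psi\in L^1$ almost surely, Fourier inversion and Fubini's theorem give
\[
I_\eps(h\psi)=\frac1{2\pi}\int_\R I_\eps(he^{i\xi\cdot})\,\hat\psi(\xi)\,d\xi.
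\]
We now follow the usual proof of Carlson's inequality. For any $\kappa>0$, the Cauchy--Schwarz inequality on $\Omega\times\R$ yields
\begin{align*}
\E\{|I_\eps(h\psi)|\}^2
&\les\int_\R\frac{\E\{|I_\eps(he^{i\xi\cdot})|^2\}}{\kappa^2+\xi^2}\,d\xi
\;\int_\R(\kappa^2+\xi^2)\,\E\{|\hat\psi(\xi)|^2\}\,d\xi\\
&\les\|h\|^2\Big(\kappa\,\E\{\|\psi\|^2\}+\kappa^{-1}\E\{\|\psi'\|^2\}\Big).
\end{align*}
The second line uses \eqref{eq:var}, the identity $\int_\R(\kappa^2+\xi^2)^{-1}d\xi=\pi/\kappa$ and Plancherel's theorem. Take the infimum over $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flux}]
By \eqref{eq:wt} and \eqref{eq:wx}, for $s>0$,
\[
\frac d{ds}\|w_\eps\|^2=-\int_\R r_\eps\,\partial_xw_\eps\,dx
=-\int_\R\frac{r_\eps^2}{a_\eps}\,dx-\sqrt\eps\,I_\eps(p_{\hom}r_\eps).
\]
Integrating in time and using $w_\eps(0)=0$ and $a_\eps\le1$, we get
\[
\int_0^t\|r_\eps(s)\|^2ds\le\sqrt\eps\int_0^t\big|I_\eps\big(p_{\hom}(s)r_\eps(s)\big)\big|\,ds.
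\]
The function $p_{\hom}(s)=\bar a\,q_{\bar as}\star f'$ is deterministic and bounded in $L^1\cap L^2$. By Lemma~\ref{l:product} and \eqref{eq:apriori}, the last integrand therefore has expectation $\les s^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rem}]
Apply Lemma~\ref{l:product} with $h=k_s$ and $\psi=r_\eps(s)$. In view of \eqref{eq:q} and \eqref{eq:apriori},
\[
\sup_{x\in\R}\E\{|\cE_\eps(t,x)|\}\les\int_0^t(t-s)^{-\frac34}s^{-\frac14}\,m_\eps(s)^{\frac14}\,ds.
\]
The weight $(t-s)^{-3/4}s^{-1/4}$ is integrable. The functions $m_\eps$ are uniformly bounded by \eqref{eq:apriori}, and tend to zero in measure on $(0,t)$ by Lemma~\ref{l:flux}. Hence the integral tends to zero by dominated convergence.
\end{proof}

\section{Weak convergence}
\label{s:wc}

The leading term in \eqref{eq:dec} is the integral of $V_\eps$ against a deterministic function. Its asymptotic normality is classical (compare \cite{BP,Bal}). We include the proof, which is Bernstein's block argument.

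\begin{lem}
\label{l:clt}
For every real $h\in L^1\cap L^2$, $I_\eps(h)\Rightarrow N(0,\hat R(0)\|h\|^2)$.
\end{lem}

\begin{proof}
The bound \eqref{eq:var} is uniform in $\eps$, so by approximation in $L^2$ we may assume that $h\in\cC_c(\R)$. The equality in \eqref{eq:var} and dominated convergence give $\E\{I_\eps(h)^2\}\to\hat R(0)\|h\|^2$. For $\eps<1$ and $j\in\mathbb Z$ set
\[
J_j=\big[j\eps^{\frac34},\,(j+1)\eps^{\frac34}-\eps\big],\qquad Y_j=I_\eps(h1_{J_j}).
\]
The gaps between these intervals meet the support of $h$ in a set of measure $O(\eps^{1/4})$, so $I_\eps(h)-\sum_jY_j\to0$ in $L^2(\Omega)$ by \eqref{eq:var}. The intervals are at distance at least $\eps$ from each other, so the $Y_j$ are independent. They are centered and uniformly $O(\eps^{1/4})$, only finitely many are nonzero, and the sum of their variances tends to $\hat R(0)\|h\|^2$. The claim follows from Lindeberg's theorem, or from Chebyshev's inequality if this limit is zero.
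\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Both $v_\eps$ and $v$ vanish at $t=0$. Let $\mu$ be a finite signed measure on $\{t_1,\dots,t_n\}\times\R$ with $t_i>0$, and put $h=\int G_{t,x}\,\mu(dt,dx)\in L^1\cap L^2$. By \eqref{eq:dec} and Fubini's theorem,
\[
\int v_\eps\,d\mu=I_\eps(h)+\int\cE_\eps\,d\mu.
\]
The last term tends to zero in $L^1(\Omega)$ by Proposition~\ref{p:rem}. Lemma~\ref{l:clt} then gives $\int v_\eps\,d\mu\Rightarrow N(0,\hat R(0)\|h\|^2)$. By \eqref{eq:mild}, this is the law of
\[
\int v\,d\mu=\hat R(0)^{\frac12}\int_\R h(y)\W(dy).
\]
Taking for $\mu$ a linear combination of Dirac masses proves (i), by the Cram\'er--Wold device. Taking $\mu=\delta_t\otimes g(x)dx$ proves (ii).
\end{proof}

\section{Discussion}
\label{s:dis}

\subsection{The role of the assumptions}

Independence was used only to ensure that $R\in L^1$ and to prove Lemma~\ref{l:clt}. Suppose instead that $R\in L^1$ and that the finite dimensional distributions of $x\mapsto\eps^{-1/2}\int_0^xV_\eps$ converge to those of $\hat R(0)^{1/2}\W(x)$, where $\W(x)=\int_0^x\W(dy)$. Then Lemma~\ref{l:clt} holds for step functions, and hence for all $h$ by \eqref{eq:var}. So Theorem~\ref{t:main} holds under any mixing condition that implies these two properties.

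The dimension enters more seriously. The identities \eqref{eq:wx}, the control of the gradient of the flux by its divergence, and the integrability of $(\kappa^2+\xi^2)^{-1}$ are all particular to the line.

\subsection{The corrector term}

The three Gaussian components of $v$ found in \cite[Section~5]{Gu} can be recovered from the product rule. Let $\eta\in\cC_c^\infty(\R)$, $\chi(x)=\int_0^x\eta$ and $L=\partial_t-\frac12\bar a\partial_x^2$. The function $z(t,x)=\int_\R G_{t,x}\eta\,dy$ vanishes at $t=0$ and solves $Lz=-\frac12\bar a^2\partial_x(\eta\,\partial_xu_{\hom})$. Hence
\[
L(z-\bar a\chi\,\partial_xu_{\hom})=\frac12\bar a^2\eta\,\partial_x^2u_{\hom},
\]
and Duhamel's formula gives
\[
z(t)=\bar a\chi\,\partial_xu_{\hom}(t)-\bar a\,q_{\bar at}\star(\chi f')
+\frac12\bar a^2\int_0^tq_{\bar a(t-s)}\star\big(\eta\,\partial_x^2u_{\hom}(s)\big)ds.
\]
At a fixed $(t,x)$, each term is the integral of $\eta$ against a kernel in $L^2$. Since $\eta$ is arbitrary, this is an identity between kernels, which we may integrate against $\hat R(0)^{1/2}\W(dy)$. The left side becomes $v$, and the first term on the right becomes $\hat R(0)^{1/2}\bar a\,\W(x)\partial_xu_{\hom}$, the corrector of the two scale expansion. Up to constant factors, the other two terms solve the heat equation with initial value $f'\W$ and with source $\partial_x^2u_{\hom}\dot\W$, respectively.

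\appendix

\section{A technical lemma}
\label{s:app}

For measurable $b:\R\to[\lambda,1]$, let $A$ be the nonnegative self-adjoint operator on $L^2(\R)$ associated with the closed form $\frac12\int_\R b|\varphi'|^2$ on $H^1$. Thus $D(A^{1/2})=H^1$, $D(A)=\{\varphi\in H^1:b\varphi'\in H^1\}$ and $A\varphi=-\frac12(b\varphi')'$.

\begin{lem}
\label{l:apriori}
Let $u(t)=e^{-tA}f$ and $p=b\,\partial_xu$. Then $u\in\cC([0,\infty);H^1)\cap\cC^1((0,\infty);L^2)$, $p\in\cC((0,\infty);H^1)$, and for $t>0$,
\[
\partial_tu=\frac12\partial_xp,\qquad
\|p(t)\|\le\|f'\|,\qquad
\|\partial_xp(t)\|\le t^{-\frac12}\|f'\|.
\]
\end{lem}

\begin{proof}
Since $f\in D(A^{1/2})$, the regularity and the equation follow from the spectral theorem. So do the bounds:
\begin{gather*}
\|p(t)\|^2\le\int_\R b|\partial_xu(t)|^2dx=2\|e^{-tA}A^{\frac12}f\|^2\le2\|A^{\frac12}f\|^2\le\|f'\|^2,\\
\|\partial_xp(t)\|^2=4\|A^{\frac12}e^{-tA}A^{\frac12}f\|^2
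\le2\|f'\|^2\sup_{\rho\ge0}\rho e^{-2t\rho}=\frac{\|f'\|^2}{et}.
\end{gather*}
\end{proof}

\begin{rem}
The solution depends measurably on the coefficient. Indeed, if $u_1$ corresponds to a second coefficient $b_1$, then $\frac d{dt}\|u_1-u\|^2\le(4\lambda)^{-1}\|(b_1-b)\partial_xu\|^2$. So $b\mapsto u(t)$ is continuous from $L^1_{\mathrm{loc}}$ to $L^2$. It follows that $u_\eps(t)$ and $p_\eps(t)$ are weakly measurable, hence measurable, maps from $\Omega$ to the separable space $H^1$.
\end{rem}

\end{document}
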